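\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\w}{\wedge}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{AdS flux vacua without O6 intersections from general toroidal orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\notoc

\abstract{
The O6-planes of the scale-separated DGKT-CFI vacua typically intersect on toroidal orbifolds. A blow-up is known to remove the intersections for $T^6/\Z_3$ and $T^6/\Z_3^2$. We treat all Calabi-Yau orbifolds $T^6/G$, with $G$ abelian or not, and all O6 involutions. In every case, the involution lifts to a projective Calabi-Yau resolution on which the O6-planes are smooth and disjoint. We compute their homology class and find that it has a twisted component only in the presence of certain curves of $A_2$ singularities. This gives a necessary and sufficient condition, stated in terms of the action on the torus, for the resolution to admit supersymmetric DGKT-CFI vacua without D6-branes. All standard $\Z_N$ and $\Z_N\times\Z_M$ orientifolds satisfy it, on any lattice, and we also give orientifolds which do not. For $T^6/\Z_2^2$, we show that the 32 intersecting O6-planes recombine into one smooth 3-manifold, obtained by gluing the 24 cusps of a hyperbolic manifold in pairs. Finally, we prove that the first-order warp factor and dilaton converge to those of the intersecting configuration in the orbifold limit.
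}

\begin{document}

\numberwithin{equation}{section}

\maketitle

\newpage

\section{Introduction}

It is still not settled whether string theory has AdS vacua whose internal space is parametrically smaller than the AdS radius. The strong AdS distance conjecture \cite{LPV} forbids this in the supersymmetric case. The best-studied challenge to it is the DGKT-CFI construction \cite{DGKT,CFI}, in which massive type IIA string theory is compactified on a Calabi-Yau orientifold with O6-planes and an unbounded 4-form flux. To leading order at large flux, these vacua solve the 10D equations with smeared sources \cite{ABV}. The first correction due to localized O6-planes was found in \cite{J20,MPQT}.

Most explicit models are toroidal orbifolds, on which the O6-planes intersect. Such intersections are hard to describe in supergravity (see, e.g., \cite{BFSW}), so one would like to know when they can be avoided. Junghans \cite{J23} showed that they disappear on the blow-ups of $T^6/\Z_3$ and $T^6/\Z_3^2$, using the explicit metric on the resolution of $\CC^3/\Z_3$. Montero and Valenzuela \cite{MV} pointed out the underlying reason: the fixed locus of an involution of a smooth manifold cannot self-intersect. More recently, vacua with disjoint O6-planes were constructed on a free quotient of $T^6$ \cite{ACFZ}, and the method of \cite{J23} was applied to $G_2$ orbifolds \cite{AAF}. For $T^6/\Z_2^2$, the backreaction of the intersecting planes was computed to second order in \cite{AW}, where their fate under a resolution was left open.

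The smoothness of fixed loci does not by itself tell us which orbifolds lead to vacua without intersections. The involution must lift to a K\"ahler resolution, and resolutions are in general far from unique. Moreover, the resolution can have new 3-cycles. The fluxes must cancel the O6 charge on all cycles, since otherwise one needs D6-branes, which may bring intersections back.

In this paper, we solve both problems for every Calabi-Yau orbifold $T^6/G$ and every O6 involution.\footnote{We consider geometric orientifolds with O6$^-$-planes and no discrete torsion. By a vacuum, we mean a supersymmetric solution at leading order in the large-flux expansion, see \eqref{vac}.} Our results are the following.
\begin{enumerate}
\item The involution always lifts to a canonical projective Calabi-Yau resolution $X$. The O6 locus on $X$ is smooth and has an embedded tubular neighborhood whose radius is half the injectivity radius of $X$.
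\item The untwisted O6 charges on $X$ are those of the orbifold. The twisted ones are given by integers $q$ which can be read off from the torus, see \eqref{q}. They can be non-zero only along curves of $A_2$ singularities.
\item Let $R_\rho$ be the reflections of $\R^6$ defining the O6-planes on the torus. Then $X$ has DGKT-CFI vacua without D6-branes, for some value of the moduli of the torus, if and only if
\begin{equation}
\sum_\rho c_\rho R_\rho=0 \quad\text{for some numbers } c_\rho>0, \qquad\text{and all } q \text{ vanish}. \label{main}
\end{equation}
In that case there is an infinite family of weakly coupled, scale-separated vacua without any intersecting sources. This includes all standard $\Z_N$ and $\Z_N\times\Z_M$ orientifolds.
\item In the orbifold limit, the first-order warp factor and dilaton on $X$ converge to those of the intersecting O6-planes. This confirms, for these fields and at this order, an expectation stated in \cite{J23}.
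\end{enumerate}
We also determine the global topology of the O6-plane in the models of \cite{J23} and on the resolved $T^6/\Z_2^2$ orbifold. None of the arguments requires an explicit metric.

The first result is a short application of a theorem of Bridgeland, King and Reid \cite{BKR}. The second extends and delimits a fact familiar from intersecting-brane models \cite{BBKL,Ott}, namely that the O6-planes of the usual abelian orientifolds carry only untwisted charge at the orbifold point. The smoothing of special Lagrangians in $T^6/\Z_3$ was studied in the mathematical literature by Chan \cite{Chan}.

The plan of the paper is as follows. Section \ref{sec:orb} fixes the class of orientifolds, and Section \ref{sec:blowup} constructs the resolution. In Section \ref{sec:o6}, we study the shape and the charge of the O6-planes. In Section \ref{sec:vac}, we derive \eqref{main}, apply it to examples and take the orbifold limit. Section \ref{sec:concl} contains our conclusions.

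\section{Toroidal orientifolds}
\label{sec:orb}

Let $T^6=\CC^3/\Lambda$ have coordinates $Z_m$, the standard flat metric and the 3-form $\Omega=\d Z_1\w\d Z_2\w\d Z_3$. Let $G$ be a finite group of affine maps of $T^6$ whose linear parts lie in SU(3) and have no common invariant vector. We allow shifts and non-factorizable lattices. We write $Y=T^6/G$ for the orbifold and $S$ for its singular set, which consists of points and complex curves.

An O6 involution of $Y$ is given by an anti-holomorphic isometry $\sigma$ of $T^6$ with
\begin{equation}
\sigma G\sigma^{-1}=G, \qquad \sigma^2\in G. \label{cons}
\end{equation}
The first condition is the one found in \cite{J23} to be violated by the original involution of \cite{DGKT}. After a phase rotation of the coordinates, we have $\sigma^*\Omega=\bar\Omega$. The linear part of any $\rho\in G\sigma$ is then
\begin{equation}
R_\rho: Z\to M_\rho\bar Z,\qquad M_\rho\in \text{SU(3)}.
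\end{equation}

The fixed locus $Y^\sigma$ is the image of the sets $\Fix\rho$ with $\rho\in G\sigma$. If $\rho^2\neq1$, then $\Fix\rho$ lies over $S$. The O6-planes on the torus are therefore labelled by
\begin{equation}
\I=\{\rho\in G\sigma:\ \rho^2=1,\ \Fix\rho\neq\emptyset\},
\end{equation}
which we assume to be non-empty. For $\rho\in\I$, the map $R_\rho$ is the reflection in a special Lagrangian 3-plane, and hence a symmetric traceless $6\times6$ matrix. The set $\Fix\rho$ is a union of parallel 3-tori. We orient them by $\Re\Omega$ and denote their total volume by $V_\rho$.

We call the orientifold \emph{dihedral} if $\sigma^2=1$ and $\sigma g\sigma=g^{-1}$ for all $g\in G$. In that case, $G$ is abelian and every element of $G\sigma$ is an involution. By a \emph{standard} orientifold, we mean one where $G=\Z_N$ or $\Z_N\times\Z_M$ acts by diagonal rotations without shifts and $\sigma: Z_m\to\e^{i\vartheta_m}\bar Z_m$, on any lattice preserved by these maps. Standard orientifolds are dihedral.

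The models of \cite{J23} are defined on the torus
\begin{equation}
Z_m\sim Z_m+1\sim Z_m+\alpha,\qquad \alpha=\e^{i\pi/3}. \label{hex}
\end{equation}
With $a=(1+\alpha)/3$, the relevant maps are
\begin{equation}
T:Z_m\to\alpha^2Z_m,\qquad Q:Z_m\to\alpha^{2m}Z_m+a,\qquad \sigma_\pm:Z_m\to\pm\bar Z_m.
\end{equation}
The group $\Z_3=\langle T\rangle$ with either $\sigma_\pm$ and the group $\Z_3^2=\langle T,Q\rangle$ with $\sigma_+$ give dihedral orientifolds.

\section{The blow-up and its metric}
\label{sec:blowup}

A resolution chosen singularity by singularity need not be preserved by $\sigma$, and it need not be K\"ahler. We avoid both difficulties by using a resolution which involves no choices.

First note that $T^6$ is projective. Indeed, contraction with $\Omega$ identifies $G$-invariant $(2,0)$-forms with invariant vectors, so there are none. The space $H^2(T^6,\R)^G$ is thus of type $(1,1)$. It is defined over $\mathbb{Q}$ and contains a K\"ahler class, so it contains a rational one.

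Let $X$ be the $G$-Hilbert scheme of $T^6$. Its points are the $G$-invariant zero-dimensional subschemes of $T^6$ whose ring of functions is the regular representation of $G$. It is projective, and taking the support of a subscheme defines a map
\begin{equation}
\pi:X\to Y.
\end{equation}
We use Theorem 1.2 of \cite{BKR}: if a finite group acts on a smooth quasi-projective threefold such that all stabilizers act on the tangent spaces with determinant 1, then the $G$-Hilbert scheme is a crepant resolution of the quotient. Hence $X$ is smooth, $\pi$ is an isomorphism outside $E=\pi^{-1}(S)$, and $\Omega$ extends to a nowhere vanishing holomorphic form on $X$.

The map $f\to\overline{f\circ\sigma^{-1}}$ takes ideals of holomorphic functions to ideals of holomorphic functions. By \eqref{cons}, it takes $G$-invariant subschemes to $G$-invariant subschemes. The representation on the ring of functions is complex conjugated and twisted by an automorphism of $G$, and neither operation changes the regular representation. We thus obtain an anti-holomorphic map of $X$ covering $\sigma$. It is an involution because $\sigma^2\in G$ acts trivially on $X$. We denote it by $\sigma$ as well.

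If $\omega'$ is an integral K\"ahler class on $X$, then so is $-\sigma^*\omega'$. The sum
\begin{equation}
\omega=\omega'-\sigma^*\omega' \label{omega}
\end{equation}
is an integral K\"ahler class which is odd under $\sigma$. Let $J$ be the Ricci-flat K\"ahler form in any odd K\"ahler class. Then $-\sigma^*J$ is a Ricci-flat K\"ahler form in the same class, so the uniqueness part of the Calabi-Yau theorem \cite{Yau} gives
\begin{equation}
\sigma^*J=-J,\qquad\sigma^*\Omega=\bar\Omega. \label{iso}
\end{equation}
In particular, $\sigma$ is an isometry of the exact Ricci-flat metric, for any size of the blow-up cycles.

\section{O6-planes on the blow-up}
\label{sec:o6}

Let $L\subset X$ be the fixed locus of $\sigma$. We derive its general properties in Section \ref{sec:gen}, its topology in examples in Sections \ref{sec:z3} and \ref{sec:z2}, and its homology class in Section \ref{sec:charge}.

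\subsection{General orbifolds}
\label{sec:gen}

We recall the standard argument for smoothness (see, e.g., \cite{Joyce,BBKL,MV}). In normal coordinates at $p\in L$, the isometry $\sigma$ is linear. It is anti-holomorphic, so its eigenvalues $+1$ and $-1$ both have multiplicity 3. Hence $L$ is an embedded, totally geodesic 3-manifold. By \eqref{iso}, it is special Lagrangian and oriented by $\Re\Omega$.

Different sheets of $L$ also cannot come close to each other. Let $r_X$ be the injectivity radius of $X$. We claim that
\begin{equation}
\text{the tube of radius } r_X/2 \text{ around } L \text{ is embedded.} \label{tube}
\end{equation}
Suppose that $\exp_p(v)=\exp_{p'}(v')=x$ for normal vectors $v,v'$ shorter than $r_X/2$. Since $\sigma$ reverses normal vectors, the curves $\exp_p(-tv)$ and $\exp_{p'}(-tv')$ with $t\in[-1,1]$ are geodesics from $x$ to $\sigma(x)$. Both are shorter than $r_X$, so they coincide, and $(p,v)=(p',v')$. This geodesic depends smoothly on $x$, so the normal exponential map has a smooth inverse. This proves \eqref{tube}.

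For dihedral orientifolds, we can also say how the intersections disappear: planes which intersect always recombine and never move apart. More precisely, $\pi$ induces a bijection between the connected components of $L$ and those of $Y^\sigma$. Since $L$ is compact, it suffices to show that the fibers of $L\to Y^\sigma$ are non-empty and connected.

Take a point of $T^6$ fixed by $\rho\in G\sigma$, with stabilizer $\Gamma\subset G$. Because $\rho$ is anti-linear and inverts $\Gamma$, it preserves each eigenspace of $\Gamma$. There are thus local coordinates in which $\Gamma$ is diagonal and $\rho$ is complex conjugation. The diagonal torus commutes with $\Gamma$, so the local resolution is toric, and $\sigma$ is its usual complex conjugation. The fiber of $\pi$ over the origin is a connected union of compact toric subvarieties. The real locus of each is connected and contains all of its torus-fixed points \cite{Fulton}. Two such subvarieties which meet share a torus-fixed point, so the real locus of the fiber is connected, as required.

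\subsection{The $\mathcal{Z}$ and $\mathcal{Z}/\Z_3$ manifolds}
\label{sec:z3}

For a dihedral orientifold with $|G|$ odd, the map $\Fix\sigma\to Y^\sigma$ is a homeomorphism. It is surjective because every $g$ is a square $h^2$, so that $g\sigma=h\sigma h^{-1}$. It is injective because $x,gx\in\Fix\sigma$ implies $gx=\sigma gx=g^{-1}x$, and hence $gx=x$.

On the torus \eqref{hex}, $\sigma_\pm$ fixes a single circle in each $T^2$, so $Y^\sigma\simeq T^3$. The circle of $\sigma_-$ contains all three fixed points of the rotation by $\alpha^2$, while that of $\sigma_+$ contains only the origin. The singularities of both orbifolds are the images of the fixed points of $T$. Hence $Y^\sigma$ passes through 27 singularities for $\sigma_-$ and through one for $\sigma_+$.

At each of them, $\CC^3/\Z_3$ is replaced by the bundle $\mathcal{O}(-3)$ over $\mathbb{CP}^2$. Since the degree is odd, the real locus is the non-trivial real line bundle over the $\RP^2$ found in \cite{J23}. Its total space is $\RP^3$ minus a point, so each blow-up is a connected sum with $\RP^3$ (cf.~\cite{Chan} for $T^6/\Z_3$). We obtain
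\begin{equation}
L\simeq T^3\,\#\,27\,\RP^3\quad\text{for }(\Z_3,\sigma_-),\qquad
L\simeq T^3\,\#\,\RP^3\quad\text{for }(\Z_3,\sigma_+)\text{ and }(\Z_3^2,\sigma_+).
\end{equation}

\subsection{The resolved $T^6/\Z_2^2$ orbifold}
\label{sec:z2}

We now turn to the orientifold studied in \cite{MPQT,AW}. Here $T^6$ is a product of three rectangular tori, $G$ flips the signs of pairs of the $Z_m$, and $\sigma:Z_m\to\bar Z_m$. There are four families of eight O6-planes, which intersect along circles. We will show that $L$ is connected and contains 12 disjoint 2-tori whose complement is a connected, complete hyperbolic manifold of finite volume with 24 cusps.

Write the 2-tori as $y_m^2=f_m(x_m)$, where each $f_m$ is a real quartic with four real roots. With $w=y_1y_2y_3$, the orbifold is the double cover
\begin{equation}
w^2=f_1(x_1)f_2(x_2)f_3(x_3)
\end{equation}
of $(\mathbb{CP}^1)^3$, and $\sigma$ conjugates $x_m$ and $w$. The roots cut $(\RP^1)^3$ into 64 cubes, and the right-hand side is positive on 32 of them. Taking into account the sign of $w$, the part of $L$ with $w\neq0$ consists of 64 open cubes, which we call cells.

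Near a vertex of a cube, $Y$ has the form $w^2=u_1u_2u_3$, i.e., $\CC^3/\Z_2^2$. Of its four toric crepant resolutions, only one is invariant under permutations of the coordinates, so this is the $G$-Hilbert scheme. Its moment polyhedron is
\begin{equation}
\mu_m\ge0,\qquad\mu_m+\mu_n\ge1\quad(m\neq n). \label{poly}
\end{equation}
The faces $\mu_m=0$ correspond to the strict transforms of $u_m=0$, and the other three to the exceptional divisors. The real locus of a smooth toric threefold consists of eight copies of its moment polyhedron, with two meeting along each face, four along each edge and eight at each vertex \cite{Fulton,DJ}.

By \eqref{poly}, the closure of each cell in $L$ is therefore a cube with its 12 edges bevelled. This polytope has 6 square and 12 hexagonal faces. Each $\RP^1$ consists of an even number of arcs and can be folded onto a single arc. The folding identifies all cells with one model polytope, in such a way that neighboring cells are glued along the same face of the model.

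The squares make up the real loci of the strict transforms of the 12 divisors on which some $x_m$ is a root. These are disjoint, because the faces $\mu_m=0$ of \eqref{poly} are disjoint. Each consists of 16 squares arranged as in $(\RP^1)^2$ and is thus a 2-torus.

Let $L'$ be the complement of these tori. Removing the squares from the model polytope leaves a rhombic dodecahedron without its six 4-valent vertices. We realize it in the Klein model $|\xi|<1$ of hyperbolic space as
\begin{equation}
|\xi_m|+|\xi_n|\le1\quad(m\neq n).
\end{equation}
The 4-valent vertices lie on the sphere at infinity, and the other vertices $(\pm\frac12,\pm\frac12,\pm\frac12)$ lie inside. Adjacent faces have Lorentzian normals such as $(1;1,1,0)$ and $(1;1,0,1)$, which are orthogonal. All dihedral angles are thus $\pi/2$. Since four cells meet along each edge and eight at each vertex, the 64 copies glue to a smooth hyperbolic metric of finite volume on $L'$. This metric is complete because the gluing maps are the identity on the model, so that horospherical cross-sections match. Each of the 12 tori is two-sided in the orientable manifold $L$, which gives 24 cusps.

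Finally, the eight cells around any vertex of the cubes all meet at the point $\mu=(\frac12,\frac12,\frac12)$, which lies in $L'$. Any two of the 32 cubes are joined by a chain of cubes sharing vertices. Hence $L'$ and $L$ are connected.

The 32 flat O6-planes thus recombine into a single smooth one. The hyperbolic metric describes the topology of its worldvolume and should not be confused with the metric induced from $X$.

\subsection{A closer look at the O6 charge}
\label{sec:charge}

We return to a general orientifold and compute the class $\delta_L\in H^3(X,\R)$ defined by $\int_L\beta=\int_X\beta\w\delta_L$. The group $H^3(Y,\R)$ consists of the constant $G$-invariant 3-forms, and $\pi^*$ preserves Hodge types and the intersection pairing. We refer to $\pi^*H^3(Y,\R)$ as the untwisted sector and to its orthogonal complement as the twisted sector. The latter is Poincar\'e dual to the kernel of $\pi_*:H_3(X)\to H_3(Y)$. All homology groups below have real coefficients.

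\paragraph{Untwisted charges.} Away from $S$, the cycle $\pi(L)$ equals $1/|G|$ times the image of $\sum_{\rho\in\I}\Fix\rho$. Since $H_3(S)=0$, the map $H_3(Y)\to H_3(Y,S)$ is injective, so the two cycles are homologous. For $\beta\in H^3(Y,\R)$, we thus have
\begin{equation}
\int_L\pi^*\beta=\frac1{|G|}\sum_{\rho\in\I}V_\rho\,\langle\beta,\nu_\rho\rangle, \label{untw}
\end{equation}
where $\nu_\rho$ is the unit volume form of the plane fixed by $R_\rho$. This form is the pullback of $\Omega$ under the projector $\frac12(1+R_\rho)$. Hence
\begin{equation}
\nu_\rho=\frac18\bigwedge_{m=1}^3\left(\d Z+M_\rho\,\d\bar Z\right)_m,\qquad
\nu_\rho^{(2,1)}=\frac18\sum_{m,n}(M_\rho)_{mn}\,\d\bar Z_n\w\iota_m\Omega, \label{nu}
\end{equation}
where $\iota_m$ is the contraction with $\partial/\partial Z_m$.

\paragraph{Twisted cycles.} Outside finitely many points of $S$, the orbifold is locally $\CC\times\CC^2/\Gamma$ with $\Gamma\subset\text{SU(2)}$. There, $X$ is locally $\CC\times W$, where $W$ is the minimal resolution of $\CC^2/\Gamma$. Let $\gamma$ be a loop in this part of $S$, and let $e$ be an exceptional $\mathbb{CP}^1$ in $W$ which returns to itself when transported around $\gamma$. It sweeps out a 3-cycle $C_{\gamma,e}$. We claim that these cycles span $\ker\pi_*$.

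The exact sequence $H_3(E)\to H_3(X)\oplus H_3(S)\to H_3(Y)$ shows that $\ker\pi_*$ is the image of $H_3(E)$. By Proposition 8.2.7 of \cite{Deligne}, the homology of a closed subvariety of a smooth projective variety has the same image as the homology of a resolution of its components. We can therefore consider one resolved component $\tilde E$ at a time. If it lies over a point, its image is contained in a crepant resolution of a quotient of $\CC^3$ by a finite subgroup of SU(3). Such a resolution has no odd rational homology \cite{Batyrev}, so there is no contribution. If it lies over a curve, then $\tilde E$ is fibered over a smooth curve with generic fiber $\mathbb{CP}^1$. In that case, $H_3(\tilde E)$ is spanned by the preimages of loops in the base. These loops can be moved off any finite set, which proves the claim.

\paragraph{Twisted charges.} Choose $\gamma$ transverse to the real curves fixed by $\sigma$ in $S$. Then $L$ can meet $C_{\gamma,e}$ only over the crossing points. Near a crossing, $\sigma$ acts separately on the two factors of $\CC\times W$. Thus $L=\R\times L_2$, where $L_2$ is the oriented, possibly empty, fixed surface in $W$. The contribution to $L\cdot C_{\gamma,e}$ is $\pm L_2\cdot e$.

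The involution preserves the orientation of $W$, fixes $L_2$ and reverses the orientation of holomorphic curves. Therefore
\begin{equation}
L_2\cdot e=-L_2\cdot\sigma(e),
\end{equation}
where $\sigma(e)$ has its complex orientation. If $\sigma(e)=e$, the contribution vanishes. If $\sigma(e)$ is disjoint from $e$, then $e$ contains no fixed point, and the contribution vanishes again.

In the remaining case, $\sigma$ exchanges two adjacent nodes of the ADE diagram of $\Gamma$. This is possible only for the two middle nodes of $A_{2k}$, where $\Gamma=\Z_{2k+1}$. A generator of $\Gamma$ then has trace $2+4\cos\frac{2\pi}{2k+1}$ on $\Lambda$. The trace must be an integer, which forces $k=1$.

The two exceptional curves of $A_2$ correspond to the two transverse eigenlines of $\Gamma=\Z_3$. An anti-linear map normalizing $\Gamma$ exchanges these lines exactly when it commutes with $\Gamma$. The stabilizer of the point in $G\cup G\sigma$ is then $\Z_6$, and we call the crossing \emph{twisted}. At a twisted crossing, we can choose local unitary coordinates with $\Omega=\d Z_1\w\d Z_2\w\d Z_3$ in which the stabilizer is generated by
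\begin{equation}
\theta:Z\to(\alpha^2Z_1,\alpha^4Z_2,Z_3),\qquad\rho:Z\to(\bar Z_2,\bar Z_1,-\bar Z_3), \label{flip}
\end{equation}
and $e$ corresponds to the $Z_1$ axis. These requirements fix the coordinate $Z_3$ uniquely.

The only fixed point on $e$ is $e\cap\sigma(e)$. Near it, $W$ has coordinates $(b_1,b_2)$ with $e=\{b_2=0\}$ and $L_2=\{b_2=\bar b_1\}$. The intersection is transverse, so $L_2\cdot e=\pm1$. Since the local model \eqref{flip} is the same at all twisted crossings, the sign of the contribution depends only on the direction in which $\gamma(t)$ crosses $\Re Z_3=0$. Up to an overall orientation convention, we find
\begin{equation}
L\cdot C_{\gamma,e}=q(\gamma,e)\equiv\sum_{\text{twisted crossings}}\operatorname{sign}\frac{\d\Re Z_3}{\d t}. \label{q}
\end{equation}

Equations \eqref{untw} and \eqref{q} determine $\delta_L$ completely. In particular, $\delta_L$ is untwisted if and only if all $q(\gamma,e)$ vanish. This is automatic if no element of order 6 in $G\sigma$ has a fixed point, and hence for dihedral orientifolds and whenever 3 does not divide $|G|$. It is also automatic if the singularities are isolated.

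\section{Flux vacua and equations of motion}
\label{sec:vac}

\subsection{Existence of vacua}

We set $2\pi\sqrt{\alpha'}=1$ and rescale $\Omega$ by a positive constant such that $\Re\Omega\w\Im\Omega=4\,\d\!\vol_X$. The volume form of $L$ is then $\Re\Omega|_L$. At leading order, the supersymmetric DGKT-CFI vacua without D6-branes consist of a Ricci-flat metric, a constant coupling $g_s$ and fluxes with $F_0\neq0$ satisfying \cite{DGKT,ABV,MPQT}
\begin{equation}
H_3=\tfrac25g_sF_0\Im\Omega,\qquad F_4=\tfrac3{10}F_0\,J\w J,\qquad F_2=F_6=0,\qquad F_0[H_3]=4\delta_L. \label{vac}
\end{equation}
Here we adapted the phase of $\Omega$ to \eqref{iso}. The last equation is the tadpole condition, and the AdS radius is $\ell_\text{AdS}=5/(g_s|F_0|)$. We derive \eqref{main} in three steps.

\paragraph{Fluxes.} Clearly, \eqref{vac} requires
\begin{equation}
\delta_L\propto[\Im\Omega]. \label{prop}
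\end{equation}
Conversely, suppose that \eqref{prop} holds. Pairing with $\Re\Omega$ shows that the constant of proportionality is $\vol(L)/(4\vol(X))>0$. With $\omega$ as in \eqref{omega} and $n$ a positive even integer, we choose
\begin{equation}
F_0=2,\qquad[H_3]=2\delta_L,\qquad[F_4]=n\,\omega^2.
\end{equation}
These classes are even multiples of integral classes. In particular, $F_0$ is even, as required for O6$^-$-planes \cite{BGS}. They also have the correct parities, since $\delta_L$ is odd and $\omega^2$ is even under $\sigma$. The equations \eqref{vac} are solved by
\begin{equation}
[J]=\sqrt{\frac{5n}3}\,\omega,\qquad g_s=\frac{5\vol(L)}{8\vol(X)}.
\end{equation}
Changing $n$ only rescales the metric. All internal lengths, including $r_X$ and the sizes of the blow-up cycles, thus grow like $n^{1/4}$, and
\begin{equation}
g_s\sim n^{-3/4},\qquad\frac{\ell_\text{KK}}{\ell_\text{AdS}}\sim n^{-1/2}.
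\end{equation}
The O6 backreaction becomes non-linear at distances of order $g_s$ \cite{J20}. By \eqref{tube}, the separation between different sheets of the O6-plane exceeds this distance by a factor of at least order $n$. It exceeds the string length by a factor of at least order $n^{1/4}$.

\paragraph{The tadpole condition on the torus.} We next show that \eqref{prop} is equivalent to
\begin{equation}
\sum_{\rho\in\I}V_\rho R_\rho=0,\qquad q(\gamma,e)=0\quad\text{for all }\gamma,e. \label{bal}
\end{equation}
The class $[\Im\Omega]$ is untwisted, so the second condition is necessary. Assume that it holds, so that $\delta_L$ is untwisted. Since $\int_L\Im\Omega=0$, \eqref{prop} then says that $L$ has vanishing periods for all invariant forms of type $(2,1)$ and $(1,2)$. The form $\sum_\rho V_\rho\nu_\rho$ is real and $G$-invariant. By \eqref{untw}, these periods therefore vanish exactly when its $(2,1)$ part does. By \eqref{nu}, this means $\sum_\rho V_\rho M_\rho=0$, which is the first condition in \eqref{bal}.

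\paragraph{Adjusting the moduli.} It remains to decide when \eqref{bal} can be achieved by deforming the torus. The integers \eqref{q} do not change under continuous deformations. Linear relations among the $R_\rho$ do not change either, as $R_\rho$ is the action of $\rho$ on $H_1(T^6)$. Thus \eqref{main} is necessary.

For sufficiency, we use a convexity argument of the type introduced in \cite{KN}. Let $\mathfrak p$ be the space of symmetric traceless $6\times6$ matrices which commute with the linear parts of $G$ and $\sigma$. For $s\in\mathfrak p$, replace $\Lambda$ by $\e^s\Lambda$ and multiply all shifts by $\e^s$. The linear parts are unchanged, so this is a deformation of the orientifold. The matrix $s$ preserves the plane fixed by $R_\rho$, and its trace on that plane is $\frac12\tr(R_\rho s)$. The total O6 volume becomes
\begin{equation}
\mathcal V(s)=\sum_{\rho\in\I}V_\rho(s),\qquad V_\rho(s)=V_\rho\,\e^{\frac12\tr(R_\rho s)}.
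\end{equation}

Now assume that $\sum_\rho c_\rho R_\rho=0$ with all $c_\rho>0$. Let $\mathfrak p_0$ be the subspace on which all $\tr(R_\rho s)$ vanish. For $s\notin\mathfrak p_0$, the relation forces at least one of these traces to be positive. Hence $\mathcal V$ tends to infinity at infinity on $\mathfrak p/\mathfrak p_0$ and has a minimum $s_*$. At the minimum, the matrix $\sum_\rho V_\rho(s_*)R_\rho$ is orthogonal to $\mathfrak p$. It also lies in $\mathfrak p$, because conjugation by $G$ and $\sigma$ permutes $\I$ and preserves the volumes. It therefore vanishes. Thus \eqref{bal} holds on the deformed torus, which completes the proof of \eqref{main}.

\subsection{Examples}

Consider a dihedral orientifold in which every element of $G\sigma$ has a fixed point. All $q$ vanish by Section \ref{sec:charge}. Writing $R_g$ for the linear part of $g\in G$, we also have
\begin{equation}
\sum_{\rho\in\I}R_\rho=\Big(\sum_{g\in G}R_g\Big)R_\sigma=0,
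\end{equation}
since the sum in brackets is $|G|$ times the projector onto invariant vectors. Hence \eqref{main} holds. In a standard orientifold, all elements fix the origin. We conclude that \emph{every standard $\Z_N$ or $\Z_N\times\Z_M$ orientifold, on any lattice, leads to scale-separated vacua on a smooth Calabi-Yau manifold without D6-branes or O6 intersections.} The same argument covers all dihedral orientifolds with $|G|$ odd, with or without shifts, since all elements of $G\sigma$ are then conjugate. This includes the DGKT model with the corrected involution of \cite{J23}.

Neither condition in \eqref{main} can be dropped. The first one requires O6-planes along at least three different directions. Indeed, a positive relation between two reflections would imply $M_{\rho'}=-M_\rho$, which is impossible in SU(3). For supersymmetric vacua, this strengthens the no-go result for parallel O6-planes in \cite{J23} and shows that it survives the blow-up.

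As an example, take $T^6/\Z_2^2$ with three square tori and
\begin{equation}
\sigma:Z\to(\bar Z_2,\bar Z_1,-\bar Z_3). \label{swap}
\end{equation}
The only involutions in $G\sigma$ are $\sigma$ and its product with $\text{diag}(-1,-1,1)$. There is thus no vacuum of the form \eqref{vac}, although all $q$ vanish.

For the second condition, take the torus \eqref{hex}, the involution \eqref{swap} and the group $G\simeq\Z_3^2$ generated by
\begin{equation}
\theta:Z\to(\alpha^2Z_1,\alpha^4Z_2,Z_3),\qquad\eta:Z\to(\alpha^2Z_1+a,\alpha^2Z_2+a,\alpha^2Z_3).
\end{equation}
Using $\alpha^2a\sim a$ and $\bar a\sim-a$, one finds $\theta\eta=\eta\theta$, $\sigma\theta\sigma=\theta$ and $\sigma\eta\sigma=\eta^{-1}$. Hence $\I=\{\sigma,\eta\sigma,\eta^2\sigma\}$. These three elements are conjugate, and their linear parts add up to zero. The untwisted tadpole can therefore be cancelled as usual.

Now consider the curve $Z_1=Z_2=0$. It is disjoint from its images under $\eta^{\pm1}$, so it embeds in $Y$ as an elliptic curve of $A_2$ singularities. The involution fixes the points with $\Re Z_3\in\Z/2$, where it has the form \eqref{flip}. The loop $Z_3=\frac14+t\alpha$ with $t\in[0,1]$ crosses this locus exactly once, so $q=\pm1$. The smooth O6-plane thus has a twisted charge, which the flux in \eqref{vac} cannot cancel. An analysis restricted to the untwisted sector would wrongly predict a vacuum on this manifold.

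\subsection{The orbifold limit}

At first order in the backreaction, the warp factor and the dilaton are \cite{J20,MPQT}
\begin{equation}
\e^A=1+g_s\varphi,\qquad\e^\phi=g_s(1+3g_s\varphi),\qquad-\nabla^2\varphi=\delta(L)-\frac{\vol(L)}{\vol(X)},
\end{equation}
where $\delta(L)$ is the scalar delta function on $L$ and we take $\varphi$ to have zero mean. It was suggested in \cite{J23} that the solution for intersecting planes can be recovered from the smooth one by shrinking the blow-up cycles. We now prove this for $\varphi$.

Let $\omega_0$ be the flat K\"ahler class of $Y$. For $t>0$, let $g_t$ be the Ricci-flat metric in the odd K\"ahler class $\pi^*\omega_0+t\omega$, rescaled to have the volume of $Y$. Let $\varphi_t$ be the corresponding solution. Let $\varphi_0$ be the solution on the orbifold, i.e., the sum of the zero-mean potentials of all O6-planes on the covering torus. We claim that
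\begin{equation}
\lim_{t\to0}\varphi_t(x)=\varphi_0(x)\qquad\text{for all }x\notin L\cup E. \label{lim}
\end{equation}

We need two known results. First, the metrics $g_t$ have uniformly bounded diameter as $t\to0$ and converge smoothly to the flat metric on compact subsets of $X\setminus E$ \cite{Tosatti,RZ}. Second, on a compact Ricci-flat 6-manifold, the heat-kernel bounds of \cite{LY} imply that the zero-mean Green's function obeys
\begin{equation}
|\mathcal G(x,y)|\le K\,\text{dist}(x,y)^{-4}, \label{green}
\end{equation}
where $K$ depends only on an upper bound for the diameter and a lower bound for the volume.

The volume forms of $X$ and $L$ are $\frac14\Re\Omega\w\Im\Omega$ and $\Re\Omega|_L$, so neither depends on $t$. In
\begin{equation}
\varphi_t(x)=\int_L\mathcal G_t(x,\cdot)\,\Re\Omega, \label{conv}
\end{equation}
only the Green's function varies. Fix a small ball $B$ around $x$ whose closure is disjoint from $L\cup E$. By \eqref{green} and the convergence of the metrics near $x$, the functions $\mathcal G_t(x,\cdot)$ are uniformly bounded outside $B$. On $B$, they are bounded by a fixed integrable function.

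By elliptic estimates, every sequence $t\to0$ has a subsequence along which they converge locally smoothly on $X\setminus(E\cup\{x\})$. By the bounds just stated, they also converge in $L^1$. The limit has zero mean and solves the flat Green's equation on $Y\setminus S$. Its lift to $T^6$ is bounded near the preimage of $S$, which is a union of subtori of codimension at least 4. The singularity there is thus removable. The limit is therefore the Green's function of the orbifold, whichever subsequence we take. Since the totally real manifold $L$ meets the complex subvariety $E$ in a set of measure zero, dominated convergence in \eqref{conv} gives \eqref{lim}.

\section{Conclusions}
\label{sec:concl}

We showed that the O6 intersections of any geometric Calabi-Yau orientifold of $T^6/G$ are removed by a canonical K\"ahler resolution. Whether fluxes alone can cancel the charge of the smooth O6-plane in a supersymmetric DGKT-CFI vacuum is decided by the two conditions \eqref{main}, both of which can be checked on the torus. They hold for all standard orientifolds. This includes $T^6/\Z_2^2$, where the singularities are not isolated and the 32 planes become a single smooth one. In the resulting vacua, the sheets of the O6-plane are separated by a parametrically large distance in string units. An obstruction to the DGKT-CFI construction on these manifolds would therefore have to come from something other than intersections.

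Our non-existence statements concern the resolved orbifolds themselves. If $X$ has twisted 3-cycles, it also has complex-structure deformations which are not resolutions of $T^6/G$. It would be interesting to know whether \eqref{prop} can be solved at such points when \eqref{main} fails. Orbifolds with discrete torsion are also outside our analysis.

We have not addressed the non-linear region close to the O6-plane or its string-theory description in the presence of a Romans mass. A more accessible next step is to extend \eqref{lim} to the internal metric and $F_2$, and then to second order. For $T^6/\Z_2^2$, one could then test whether the interaction terms found in \cite{AW} arise as a limit of the backreaction of the smooth O6-plane of Section \ref{sec:z2}.

\begin{thebibliography}{99}

\bibitem{LPV} D.~L\"ust, E.~Palti and C.~Vafa, \emph{AdS and the Swampland}, Phys. Lett. B \textbf{797} (2019) 134867, arXiv:1906.05225.

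\bibitem{DGKT} O.~DeWolfe, A.~Giryavets, S.~Kachru and W.~Taylor, \emph{Type IIA moduli stabilization}, JHEP \textbf{07} (2005) 066, hep-th/0505160.

\bibitem{CFI} P.~G.~C\'amara, A.~Font and L.~E.~Ib\'a\~nez, \emph{Fluxes, moduli fixing and MSSM-like vacua in a simple IIA orientifold}, JHEP \textbf{09} (2005) 013, hep-th/0506066.

\bibitem{ABV} B.~S.~Acharya, F.~Benini and R.~Valandro, \emph{Fixing moduli in exact type IIA flux vacua}, JHEP \textbf{02} (2007) 018, hep-th/0607223.

\bibitem{J20} D.~Junghans, \emph{O-plane backreaction and scale separation in type IIA flux vacua}, Fortsch. Phys. \textbf{68} (2020) 2000040, arXiv:2003.06274.

\bibitem{MPQT} F.~Marchesano, E.~Palti, J.~Quirant and A.~Tomasiello, \emph{On supersymmetric AdS$_4$ orientifold vacua}, JHEP \textbf{08} (2020) 087, arXiv:2003.13578.

\bibitem{BFSW} J.~Bardzell, K.~Federico, D.~Smith and T.~Wrase, \emph{On the absence of supergravity solutions for localized, intersecting sources}, arXiv:2403.09873.

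\bibitem{J23} D.~Junghans, \emph{A note on O6 intersections in AdS flux vacua}, JHEP \textbf{02} (2024) 126, arXiv:2310.17695.

\bibitem{MV} M.~Montero and I.~Valenzuela, \emph{Quantum corrections to DGKT and the Weak Gravity Conjecture}, arXiv:2412.00189.

\bibitem{ACFZ} A.~Aggarwal, N.~Cribiori, F.~Farakos and A.~Zarafonitis, \emph{Smooth scale separation and holography}, arXiv:2611.38944.

\bibitem{AAF} A.~Aggarwal, F.~Apers and F.~Farakos, \emph{G2 resolutions and backtracking in scale-separated AdS$_3$}, arXiv:2610.13586.

\bibitem{AW} A.~Aikot and T.~Wrase, \emph{Second-order localization and intersecting O6-planes in scale-separated AdS vacua}, arXiv:2611.31660.

\bibitem{BKR} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001) 535.

\bibitem{BBKL} R.~Blumenhagen, V.~Braun, B.~K\"ors and D.~L\"ust, \emph{Orientifolds of K3 and Calabi-Yau manifolds and intersecting D-branes}, JHEP \textbf{07} (2002) 026, hep-th/0206038.

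\bibitem{Ott} T.~Ott, \emph{Aspects of stability and phenomenology in type IIA orientifolds with intersecting D6-branes}, hep-th/0309107.

\bibitem{Chan} Y.-M.~Chan, \emph{Simultaneous desingularizations of Calabi-Yau and special Lagrangian 3-folds with conical singularities}, math/0606399.

\bibitem{Yau} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Commun. Pure Appl. Math. \textbf{31} (1978) 339.

\bibitem{Joyce} D.~Joyce, \emph{Compact Manifolds with Special Holonomy}, Oxford University Press (2000).

\bibitem{Fulton} W.~Fulton, \emph{Introduction to Toric Varieties}, Princeton University Press (1993), Chapter 4.

\bibitem{DJ} M.~W.~Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991) 417.

\bibitem{Deligne} P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44} (1974) 5.

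\bibitem{Batyrev} V.~V.~Batyrev, \emph{Non-Archimedean integrals and stringy Euler numbers of log-terminal pairs}, J. Eur. Math. Soc. \textbf{1} (1999) 5.

\bibitem{BGS} O.~Bergman, E.~G.~Gimon and S.~Sugimoto, \emph{Orientifolds, RR torsion, and K-theory}, JHEP \textbf{05} (2001) 047, hep-th/0103183.

\bibitem{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732} (1979) 233.

\bibitem{Tosatti} V.~Tosatti, \emph{Limiting behavior of Calabi-Yau metrics when the K\"ahler class degenerates}, J. Eur. Math. Soc. \textbf{11} (2009) 755.

\bibitem{RZ} W.-D.~Ruan and Y.~Zhang, \emph{Convergence of Calabi-Yau manifolds}, Adv. Math. \textbf{228} (2011) 1543.

\bibitem{LY} P.~Li and S.-T.~Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986) 153.

\end{thebibliography}

\end{document}
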